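# A short proof of the deformation invariance of semiampleness on hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soldatenkov and Verbitsky proved that a nef isotropic line bundle on a compact hyperkähler manifold is semiample if it has a semiample deformation. We give a direct proof from classical complex geometry. It uses no global Torelli theorem, twistor deformation, base-point-free theorem or openness theorem for semiampleness. The main observation is that if $\omega$ is a Kähler class and $\ell\ne0$ is a real isotropic $(1,1)$-class in dimension $2n$, then $\ell^j$ divides $\omega^{n+j}$.

## 1. Introduction

Throughout, $X$ is a hyperkähler manifold of dimension $2n$: a simply connected compact Kähler manifold with $H^0(\Omega^2_X)$ spanned by a symplectic form $\sigma$. We write $q$ for the Beauville–Bogomolov–Fujiki form and $\kappa$ for the Iitaka dimension. Two pairs $(X,L)$ and $(X',L')$ are *deformations* of each other if they are joined by a chain of smooth families of hyperkähler manifolds with line bundles over connected bases.

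**Theorem** (Soldatenkov–Verbitsky [SV, Theorem 3.8]). *Let $L$ be a nef line bundle on $X$ with $q(c_1(L))=0$. If $(X,L)$ has a deformation $(X',L')$ with $L'$ semiample, then $L$ is semiample.*

### Previous work

Matsushita [M1] proved that semiampleness of an isotropic line bundle is open in families. In [M2] he proved deformation invariance when $|L'|$ defines a fibration over $\mathbb P^n$; see also [KV]. His deformation method was extended to singular varieties in [EFGMS, Appendix A].

The proof of the Theorem in [SV] uses Matsushita's openness theorem, the global Torelli theorem, MBM classes, results of [COP] on non-algebraic manifolds, and the Kählerness of degenerate twistor deformations.

Proofs of the full hyperkähler SYZ conjecture appeared in October 2026 [EM, OAI]. The proof of Engel and Mauri uses the Theorem to reduce to one member of each deformation class, so the Theorem remains an ingredient of that result.

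The shortest route that I can assemble from the literature combines Matsushita's openness theorem, semicontinuity, and a theorem of Kawamata, Nakayama and Fujino [Ka, Na, Fn]. That theorem says that a nef and abundant line bundle on a compact Kähler manifold with trivial canonical bundle is semiample. It carries the difficulty of this route, and it is also used inside the proof of openness. Its proofs combine the base-point-free technique with injectivity theorems or a canonical bundle formula.

### What is new

The contribution of this paper is a proof that needs none of these inputs except semicontinuity. It treats projective and non-projective manifolds together, with no assumption on $b_2(X)$ or on the base of the fibration.

If $c_1(L)=0$, then $L$ is trivial. So from now on
$$\ell=c_1(L)\neq0,\qquad q(\ell)=0 .$$
We prove the following two statements directly.

**Proposition A.** *If $L$ is semiample, then $\kappa(L_t)\ge n$ for a very general small deformation $(X_t,L_t)$ of $(X,L)$.*

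**Proposition B.** *If $L$ is nef and $\kappa(L)\ge n$, then $L$ is semiample.*

Both statements are known, by [M1] and by the Kawamata–Nakayama–Fujino theorem respectively. The main new step is to replace the latter theorem by the divisibility in Lemma 1. The case $j=1$ removes the indeterminacy of the Iitaka fibration, and the cases $1\le j\le n$ give the Nakai–Moishezon inequalities on its base.

The Theorem is proved in §§2–5. In §6 we deduce the Torelli theorem for the semiample Teichmüller space [SV, Theorem 3.7], reversing the order of deduction in [SV].

## 2. Tools and the key lemma

Varieties are irreducible reduced complex spaces. We freely use resolution of singularities and of indeterminacy, Stein factorization, Zariski's main theorem and Grauert's semicontinuity theorem. The other inputs are as follows.

**(H1) Cohomology** [Bo; GHJ, Part III]. There is a constant $c_X>0$ with $\int_X\alpha^{2n}=c_Xq(\alpha)^n$ for all $\alpha\in H^2(X,\mathbb C)$. On $H^{1,1}(X,\mathbb R)$ the form $q$ has signature $(1,b_2-3)$, and it is positive on Kähler classes. The Bogomolov–Verbitsky relation holds:
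$$q(\alpha)=0\ \Longrightarrow\ \alpha^{n+1}=0 .$$

**(H2) Local deformations** [Hu, §1]. The pair $(X,L)$ has a universal deformation $(\mathcal X,\mathcal L)\to S$. Here $S$ is a small ball in the smooth hypersurface $\{q(\sigma_t,\ell)=0\}$ of the Kuranishi space $\operatorname{Def}(X)$. The family is universal at each of its points. For very general $t\in S$ we have $\operatorname{Pic}(X_t)\otimes\mathbb Q=\mathbb Q\ell$.

**(H3) Voisin's theorem** [Vo; see also Le]. Let $F\subset X$ be a connected compact Lagrangian submanifold. The deformation space of the pair $(X,F)$ is smooth, and it maps submersively onto the submanifold $\{t:[\sigma_t]|_F=0\}$ of $\operatorname{Def}(X)$.

**(C1) Limits of cycles** [Ba, Bi, Fk]. The effective compact $n$-cycles of $X$ form a complex space $\mathcal C(X)$. Its connected components are compact, and the homology class is constant on each. In any complex manifold, a sequence of cycles of bounded volume inside a compact set has a convergent subsequence. The supports then converge in the Hausdorff metric.

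**(C2) Families of cycles** [Ba, BM]. Let $p\mapsto Z_p$ be a holomorphic map from a variety $P$ to $\mathcal C(X)$. If one $Z_p$ is reduced and irreducible, then so is the general one, all supports $|Z_p|$ are connected, and the incidence space $\{(x,p):x\in|Z_p|\}$ is irreducible. The general fibres of a dominant meromorphic map from $X$ to a compact $n$-dimensional variety $P$ define a meromorphic map $P\dashrightarrow\mathcal C(X)$.

**(P1) Projectivity.** A compact variety meromorphically dominated by a compact Kähler manifold is bimeromorphic to a compact Kähler manifold [Va]. A compact Kähler manifold with $h^{2,0}=0$ is projective (Kodaira).

**(P2) The Nakai–Moishezon criterion** [Ko, Theorem 3.11]. A line bundle $A$ on a compact Moishezon variety is ample if $A^{\dim V}\cdot V>0$ for every positive-dimensional subvariety $V$.

Fix a Kähler form $\omega$ on $X$, and use the same letter for its class.

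**Lemma 1.** *For $1\le j\le n$, the class $\omega^{n+j}$ is divisible by $\ell^j$ in $H^*(X,\mathbb R)$. Consequently:*

1. *$\ell^n\ne0$.*
2. *Let $\varphi\colon W\to X$ be a holomorphic map from a compact complex space of dimension $n+j$. If $\varphi^*\ell^j=0$ in $H^{2j}(W,\mathbb R)$, then $\dim\varphi(W)<n+j$.*

*Proof.* The signature of $q$ gives $q(\omega,\ell)\neq0$. Put $a=q(\omega)/(2q(\omega,\ell))$ and $\alpha=\omega-a\ell$. Then $q(\alpha)=0$, so $\alpha^{n+1}=0$. Hence every nonzero term in the expansion of $\omega^{n+j}=(\alpha+a\ell)^{n+j}$ is divisible by $\ell^j$.

Part 1 follows from $\omega^{2n}\ne0$. In part 2 we get $\varphi^*\omega^{n+j}=0$, so no component of $W$ has an image of dimension $n+j$. ∎

## 3. The two propositions imply the Theorem

This is the semicontinuity argument of Lieberman and Sernesi [LS], which is also used in [SV]. With $S$ as in (H2), put
$$h_k(X,L)=\min_{t\in S}h^0(X_t,L_t^k).$$
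The minimum is attained outside a proper closed analytic subset of $S$. It is therefore unchanged if $S$ is replaced by any nonempty open subset. Since the family is universal at each of its points, $h_k$ is locally constant in families of pairs. Thus it is a deformation invariant.

A very general small deformation $(X'_t,L'_t)$ of $(X',L')$ attains the minimum for every $k$ at once. So for all $k\ge1$,
$$h^0(X,L^k)\ \ge\ h_k(X,L)\ =\ h_k(X',L')\ =\ h^0\bigl(X'_t,(L'_t)^k\bigr).$$
The Iitaka dimension is the order of growth of these spaces of sections [Ue]. Hence Proposition A gives $\kappa(L)\ge\kappa(L_t')\ge n$, and Proposition B shows that $L$ is semiample. ∎

## 4. Proof of Proposition A

We deform one smooth fibre and show that exactly one of its deformations passes through a general point. Step 1 and the use of (P1) follow Matsushita [M1]; see also [COP, GLR].

Write $L^m=f^*\mathcal O_B(1)$, where $f\colon X\to B$ is a morphism with connected fibres onto a projective variety. Since $\ell^n\neq0$ and $\ell^{n+1}=0$, we have $\dim B=n$. A general fibre $F$ is smooth and has trivial normal bundle. Its class is a positive multiple of $\ell^n$.

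**Step 1. A neighbourhood of $F$ in $\mathcal X$ is fibred by deformations of $F$.**

Take the coefficient of $s^n$ in $\int_X(\gamma+s\ell)^{2n}=c_Xq(\gamma+s\ell)^n$ and polarize in $\gamma$. This gives, for some $c'>0$,
$$\int_F\gamma_1\cdots\gamma_n=c'\prod_{i=1}^n q(\gamma_i,\ell)\qquad\text{for all }\gamma_i\in H^2(X,\mathbb C).\tag{1}$$

We claim that $F$ is Lagrangian and that the kernel of $H^2(X)\to H^2(F)$ is $\ell^\perp$. For $n=1$ this is immediate. For $n\ge2$, equation (1) gives $\int_F\sigma\bar\sigma\omega^{n-2}=0$, so $\sigma|_F=0$. A real class $\beta\in\ell^\perp$ therefore restricts to a $(1,1)$-class on $F$, and
$$\int_F\beta\,\omega^{n-1}=\int_F\beta^2\omega^{n-2}=0 .$$
By the Hodge index theorem, $\beta|_F=0$. Since $\omega|_F\ne0$, the claim follows.

By (H3), the deformations of $F$ in $\mathcal X$ form a manifold that is submersive over $S$, with fibre dimension $h^0(N_{F/X})=n$. The bundle $N_{F/\mathcal X}$ is an extension of trivial bundles, so its nonzero sections vanish nowhere. Hence the total space of this family maps to $\mathcal X$ by a local isomorphism along $F$. This map is injective on $F$, so it is an open embedding near $F$.

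After shrinking $S$, we obtain an open set $\mathcal V\subset\mathcal X$ and a proper submersion over $S$,
$$\pi\colon\mathcal V\to\Delta^n\times S,$$
where $\Delta^n$ is a polydisc. Its fibres are connected, and one of them is $F$.

**Step 2. Uniqueness of cycles near a point.**

Fix $x\in F$. We claim that $x$ has an open neighbourhood $\Omega\subset\mathcal V$ with the following property:

> If an effective $n$-cycle in some $X_t$ has connected support, is homologous to $F$ in $\mathcal X$, and meets $\Omega$, then it is a fibre of $\pi$.

Otherwise there are counterexamples $Z_i\subset X_{t_i}$ passing through points $x_i\to x$. Extend $\omega$ to a smooth family of Kähler forms $\omega_t$. The volumes $\int_{Z_i}\omega_{t_i}^n=[F]\cdot[\omega_{t_i}]^n$ are bounded. By (C1), a subsequence converges to a cycle $Z\subset X$ homologous to $F$, whose support is connected and contains $x$.

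By (1), $\int_Z\ell\,\omega^{n-1}=0$. The class $m\ell$ is represented by the pullback of a Fubini–Study form, so $f$ is constant on each component of $Z$. By connectedness, $|Z|=F$.

Thus $|Z_i|\subset\mathcal V$ for large $i$. By the maximum principle, $\pi$ is constant on $|Z_i|$. So $Z_i$ is a multiple of a fibre of $\pi$, and its homology class forces the multiplicity to be one. This is a contradiction.

**Step 3. Sections.**

Shrink $S$ so that every $X_t$ meets $\Omega$. Let $P$ be an irreducible component of $\mathcal C(X_t)$ containing the fibres of $\pi$ that lie in $X_t$. By (C1) and (C2), its incidence space $\Gamma$ is compact and irreducible, and all its cycles have connected support.

By Step 2, the projection $\Gamma\to X_t$ is bijective over the nonempty open set $\Omega\cap X_t$. It is therefore bimeromorphic. So $\dim P=n$, and we have a dominant meromorphic map $X_t\dashrightarrow P$.

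By (P1), $P$ has a smooth Kähler model $P'$. A holomorphic $2$-form on $P'$ pulls back to a degenerate holomorphic $2$-form on $X_t$, so it is zero. Hence $P'$ is projective, and $X_t$ has $n$ algebraically independent meromorphic functions. If an effective divisor $D$ bounds their poles, then $\kappa(\mathcal O(D))\ge n$.

For very general $t$, we have $[D]=r\ell$ with $r\in\mathbb Q$. Both $D$ and $\ell$ have positive degree with respect to $\omega_t$, the latter by continuity from $t=0$. So $r>0$, and $\kappa(L_t)\ge n$. ∎

## 5. Proof of Proposition B

Replace $L$ by a power so that it has sections $s_0,\dots,s_n$ defining a dominant map $X\dashrightarrow\mathbb P^n$. Let $D=\operatorname{div}(s_0)$.

A *null fibration* is a diagram $X\xleftarrow{\ \mu\ }Y\xrightarrow{\ g\ }P$ of normal compact varieties such that:

- $g$ is surjective, with connected fibres of pure dimension $n$;
- $\mu$ is bimeromorphic and is finite on each fibre of $g$;
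- $\int_G\mu^*(\ell\,\omega^{n-1})=0$ for every irreducible component $G$ of every fibre of $g$.

We call $P$ *$\mathbb Q$-factorial* if every Weil divisor on $P$ has a Cartier multiple. The next lemma and Step 1 are versions of the usual descent argument for abundant divisors; compare [Ka, §2] and [Na, Lemma 2.15].

**Lemma 2.** *For a null fibration with $P$ $\mathbb Q$-factorial, there is a $\mathbb Q$-divisor $N$ on $P$ with $\mu^*D=g^*N$.*

*Proof.* We first show that whenever $E=\mu^*D-g^*N$ is effective, its support is a union of fibres. Let $G$ be a component of a fibre, not contained in $\operatorname{Supp}E$. Then $E|_G$ is an effective $\mathbb Q$-Cartier divisor of volume $\int_G\mu^*(\ell\,\omega^{n-1})=0$. Since $\mu|_G$ is finite, $G$ is disjoint from $E$. The assertion follows because the fibres are connected.

Taking $N=0$ shows that no component of $\mu^*D$ dominates $P$. By equidimensionality, every prime divisor of $Y$ that does not dominate $P$ maps onto a prime divisor of $P$. For each prime divisor $Q\subset P$, put
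$$a_Q=\min_{g(R)=Q}\frac{\operatorname{ord}_R\mu^*D}{\operatorname{ord}_R g^*Q},$$
where $R$ runs over prime divisors of $Y$. Let $N=\sum a_QQ$.

Then $E=\mu^*D-g^*N$ is effective, and over each $Q$ it omits some prime divisor $R$. If $E$ had a component, lying over $Q$ say, the first paragraph would give $g^{-1}(Q)\subset\operatorname{Supp}E$. Hence $E=0$. ∎

**Step 1. There is a null fibration with smooth projective base.**

Stein factorization of a resolution of $X\dashrightarrow\mathbb P^n$ gives maps $X\dashrightarrow P\to\mathbb P^n$. Here $P$ is projective of dimension $n$, and the first map has irreducible general fibres. By (C2), these fibres define a meromorphic map
$$c\colon P\dashrightarrow\mathcal C(X),\qquad p\mapsto Z_p .$$
After blowing up $P$, we may assume that $P$ is smooth and $c$ is holomorphic.

The incidence space is irreducible, so it is the graph of $X\dashrightarrow P$. Let $Y$ be its normalization, with projections $\mu\colon Y\to X$ and $g\colon Y\to P$. Then $\mu$ is bimeromorphic. The fibre $g^{-1}(p)$ is finite over $|Z_p|$, hence of pure dimension $n$. It is connected by Zariski's main theorem.

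It remains to check the third condition. Let $\lambda=\mu^*\ell$, and let $h$ be the pullback to $Y$ of the hyperplane class of $\mathbb P^n$. The common zeros of the $\mu^*s_i$ form an effective Cartier divisor $E$ of class $\lambda-h$. Since $\lambda^{n+1}=0$,
$$-\lambda h^n=\lambda(\lambda^n-h^n)=[E]\cdot\sum_{i=0}^{n-1}\lambda^{n-i}h^i .$$
Multiply by $\mu^*\omega^{n-1}$ and integrate over $Y$. The right side is nonnegative, because $\lambda$ and $h$ are limits of classes of semipositive forms. The left side equals $-\deg(P/\mathbb P^n)\int_{Z_p}\ell\,\omega^{n-1}$, which does not depend on $p$.

So $\int_{Z_p}\ell\,\omega^{n-1}\le0$ for every $p$. Since $\ell$ is nef, each component of $Z_p$ contributes a nonnegative amount. Each therefore contributes zero, as required.

**Step 2. There is a null fibration with $Y=X$.**

By Lemma 2, $\mu^*D=g^*N$. We claim that $c\circ g$ is constant on every fibre of $\mu$. These fibres are connected, and they are projective because they are finite over $P$. So it suffices to show that $c$ is constant on $C=g(C')$ for every irreducible curve $C'$ contracted by $\mu$.

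We have $g^*N\cdot C'=\mu^*D\cdot C'=0$. Hence the class of $N$ vanishes in $H^2(C,\mathbb R)\cong\mathbb R$. It follows that $\mu^*\ell$ vanishes on the $(n+1)$-dimensional space $W=g^{-1}(C)$. By Lemma 1 with $j=1$, the compact analytic set
$$\mu(W)=\bigcup_{p\in C}|Z_p|$$
has dimension $n$. It therefore supports only countably many $n$-cycles. Since $C$ is connected, $c|_C$ is constant, and the claim follows.

As $X$ is normal, $c\circ g=z\circ\mu$ for a holomorphic map $z\colon X\to\mathcal C(X)$. By construction, $x\in|z(x)|$ for every $x\in X$.

Let $f\colon X\to B$ be the Stein factorization of $z$. Then $B$ is normal, $\dim B\le\dim P=n$, and each fibre of $f$ lies in some $|Z_p|$. Hence $\dim B=n$, the fibres of $f$ have pure dimension $n$, and their components are components of the cycles $Z_p$. Thus $(\mathrm{id}_X,f)$ is a null fibration.

**Step 3. A power of $L$ descends to $B$.**

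We check that $B$ is $\mathbb Q$-factorial by the standard norm argument. Let $Q\subset B$ be a prime divisor, and take $b\in Q$ and $x\in f^{-1}(b)$. In local coordinates, $x$ is an isolated point of the intersection of $f^{-1}(b)$ with a general $n$-plane through $x$. So $f$ restricts to a finite surjection $\tau\colon T\to U$, where $T$ is a neighbourhood of $x$ in this plane and $U$ is a connected neighbourhood of $b$.

The divisor $\tau^*Q$ is defined over the smooth locus of $U$, hence outside codimension two in $T$. Its closure is a divisor on the manifold $T$. After shrinking, it equals $\operatorname{div}(u)$ for a holomorphic function $u$. The norm of $u$ along $\tau$ is a holomorphic function on $U$ with divisor $(\deg\tau)\,Q$. By compactness of $B$, a multiple of $Q$ is Cartier.

Lemma 2 now gives $L^m\cong f^*A$ for some $m>0$ and some line bundle $A$ on $B$.

**Step 4. The bundle $A$ is ample.**

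Since $f_*\mathcal O_X=\mathcal O_B$, we have $\kappa(A)=\kappa(L)\ge n=\dim B$. So $B$ is Moishezon.

Let $V\subset B$ be a subvariety of dimension $j\ge1$. Choose a component $W$ of $f^{-1}(V)$ of dimension $n+j$. If $v>0$ is the $\omega$-volume of a general fibre of $W\to V$, then
$$v\,(A^j\cdot V)=m^j\int_W\ell^j\omega^n\ \ge\ 0,$$
because $\ell$ is nef.

If $A^j\cdot V=0$, then $c_1(A)^j$ vanishes in $H^{2j}(V,\mathbb R)\cong\mathbb R$. Hence $\ell^j|_W=0$, which contradicts Lemma 1. So $A^j\cdot V>0$.

By (P2), $A$ is ample, and therefore $L$ is semiample. ∎

This completes the proof of the Theorem.

## 6. The semiample Teichmüller space

We now recover [SV, Theorem 3.7]. Its statement concerns the global period map and MBM classes, so this section uses the standard results about them. Nothing above depends on it.

Fix a connected component $\mathcal T^\circ$ of the Teichmüller space and a nonzero integral isotropic class $\ell$. Let $\mathcal D_\ell$ be the connected manifold of periods $p\perp\ell$ for which $\ell$ lies in the closure of the positive cone $V_p^+$. Let $\mathcal T\subset\mathcal T^\circ$ be its preimage. Write $\mathcal T_{\rm sa}\subset\mathcal T_{\rm nef}\subset\mathcal T$ for the loci where the line bundle of class $\ell$ is semiample and nef, respectively.

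A *wall* in $V_p^+$ is a hyperplane $x^\perp$, where $x$ is a primitive MBM class of type $(1,1)$. Such classes are integral and satisfy $q(x)<0$. The *stable chambers* are the chambers cut out by the walls with $q(x,\ell)=0$. We use the following facts.

- The period map on $\mathcal T^\circ$ is a surjective local isomorphism. Two points have the same period exactly when they are non-separated [Ve].
- The points over $p$ correspond, through their Kähler cones, to the chambers cut out by all the walls [AV1, Mk].
- If $b_2\ge5$, there is a constant $K>0$ with $|q(x)|\le K$ for all primitive MBM classes $x$ [AV2].

**Corollary.** *Suppose $\mathcal T_{\rm sa}\neq\emptyset$. Then:*

1. *$\mathcal T_{\rm sa}=\mathcal T_{\rm nef}$, and this is a connected open subset of $\mathcal T$.*
2. *Two of its points are non-separated in $\mathcal T_{\rm sa}$ if and only if they are non-separated in $\mathcal T^\circ$.*
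3. *The period map identifies its Hausdorff reduction with $\mathcal D_\ell$.*
4. *Its points over $p\in\mathcal D_\ell$ correspond to the stable chambers of $V_p^+$. There is exactly one for very general $p$.*

*Proof.* A very general $p\in\mathcal D_\ell$ has no walls, and so has a single preimage. Let $\mathcal U\subset\mathcal T$ be any open set mapping onto $\mathcal D_\ell$. If two points of $\mathcal U$ have the same period, the images of any neighbourhoods of them share a very general point. So the two points are non-separated in $\mathcal U$. It follows that $\mathcal U$ satisfies 2 and 3, and that it is connected.

In particular, $\mathcal T$ is connected, and the Theorem gives $\mathcal T_{\rm sa}=\mathcal T_{\rm nef}$. It remains to show that $\mathcal T_{\rm nef}$ is open and that each stable chamber contains exactly one Kähler chamber with $\ell$ in its closure. Uniqueness is clear, since two such chambers lie on the same side of every wall.

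Suppose $b_2\ge5$. Call $y\in V_p^+$ *deep* if $q(y)>Kq(y,\ell)^2$. Suppose a wall $x^\perp$ contains a deep class $y$. The projection of $\ell$ to the negative definite space $y^\perp$ has square $-q(y,\ell)^2/q(y)$. The Cauchy–Schwarz inequality gives
$$q(x,\ell)^2\le K\,\frac{q(y,\ell)^2}{q(y)}<1,$$
so the integer $q(x,\ell)$ is zero. (A related estimate is used in [EM, §5].)

For any $y\in V_p^+$, the class $y+s\ell$ is deep for large $s$, and it lies in the same stable chamber as $y$ if $y$ lies in one. If $y$ is deep and lies in a stable chamber, the whole ray $y+\mathbb R_{\ge0}\ell$ is deep and so meets no wall. This ray lies in one Kähler chamber, whose closure contains $\ell$. This proves existence. It also shows that $\ell$ is nef exactly when there is a deep Kähler class, which is an open condition.

The remaining case is $b_2=4$, which [AV2] does not cover. Here openness follows from [M1]. The space $H^{1,1}$ is a plane, so there is just one stable chamber, and existence is clear if there are no walls.

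If there is a wall, the manifolds over $p$ are projective. Their Picard lattice is isotropic of rank two, so it has a finite isometry group. The translates of the closed movable cone under Hodge monodromy cover the positive cone [Mk, §6]. Being finitely many, they cover its closure. Hence $\ell$ lies in the closed movable cone of some manifold over $p$.

By §3, which did not use nefness to obtain $\kappa\ge n$, a multiple of $\ell$ is effective on that manifold. An effective divisor in the closed movable cone becomes nef on a birational hyperkähler model [MZ, Theorem 1.2]. The Kähler cone of that model is the required chamber. ∎

## References

[AV1] E. Amerik, M. Verbitsky, *Rational curves on hyperkähler manifolds*, IMRN (2015).

[AV2] E. Amerik, M. Verbitsky, *Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperkähler geometry*, IMRN (2020); arXiv:1604.03927, Theorem 3.17.

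[Ba] D. Barlet, *Espace analytique réduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie*, Lecture Notes in Math. 482 (1975).

[BM] D. Barlet, J. Magnússon, *Complex Analytic Cycles I*, Springer, 2019.

[Bi] E. Bishop, *Conditions for the analyticity of certain sets*, Michigan Math. J. 11 (1964).

[Bo] F. Bogomolov, *On the cohomology ring of a simple hyperkähler manifold (on the results of Verbitsky)*, Geom. Funct. Anal. 6 (1996).

[COP] F. Campana, K. Oguiso, T. Peternell, *Non-algebraic hyperkähler manifolds*, J. Differential Geom. 85 (2010).

[EFGMS] P. Engel, S. Filipazzi, F. Greer, M. Mauri, R. Svaldi, *Boundedness of some fibered K-trivial varieties*, arXiv:2507.00973.

[EM] P. Engel, M. Mauri, *Hyperkähler SYZ conjecture*, arXiv:2610.12277.

[Fk] A. Fujiki, *Closedness of the Douady spaces of compact Kähler spaces*, Publ. RIMS 14 (1978).

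[Fn] O. Fujino, *On Kawamata's theorem*, in Classification of Algebraic Varieties, EMS, 2011.

[GHJ] M. Gross, D. Huybrechts, D. Joyce, *Calabi–Yau Manifolds and Related Geometries*, Springer, 2003.

[GLR] D. Greb, C. Lehn, S. Rollenske, *Lagrangian fibrations on hyperkähler manifolds – on a question of Beauville*, Ann. Sci. Éc. Norm. Supér. 46 (2013).

[Hu] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999).

[Ka] Y. Kawamata, *Pluricanonical systems on minimal algebraic varieties*, Invent. Math. 79 (1985).

[Ko] J. Kollár, *Projectivity of complete moduli*, J. Differential Geom. 32 (1990).

[KV] L. Kamenova, M. Verbitsky, *Families of Lagrangian fibrations on hyperkähler manifolds*, Adv. Math. 260 (2014).

[Le] C. Lehn, *Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds*, arXiv:1112.1887.

[LS] D. Lieberman, E. Sernesi, *Semicontinuity of L-dimension*, Math. Ann. 225 (1977).

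[M1] D. Matsushita, *On deformations of Lagrangian fibrations*, in K3 Surfaces and Their Moduli, Progr. Math. 315 (2016).

[M2] D. Matsushita, *On isotropic divisors on irreducible symplectic manifolds*, arXiv:1310.0896.

[Mk] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in Complex and Differential Geometry, Springer, 2011.

[MZ] D. Matsushita, D.-Q. Zhang, *Zariski F-decomposition and Lagrangian fibration on hyperkähler manifolds*, arXiv:0907.5311.

[Na] N. Nakayama, *The lower semi-continuity of the plurigenera of complex varieties*, Adv. Stud. Pure Math. 10 (1987).

[OAI] OpenAI, *The strong hyperkähler SYZ conjecture*, preprint, 2026 (as cited in [EM]).

[SV] A. Soldatenkov, M. Verbitsky, *The abundance and SYZ conjectures in families of hyperkähler manifolds*, Épijournal Géom. Algébrique 9 (2025), Art. 26.

[Ue] K. Ueno, *Classification Theory of Algebraic Varieties and Compact Complex Spaces*, Lecture Notes in Math. 439 (1975).

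[Va] J. Varouchas, *Kähler spaces and proper open morphisms*, Math. Ann. 283 (1989).

[Ve] M. Verbitsky, *Mapping class group and a global Torelli theorem for hyperkähler manifolds*, Duke Math. J. 162 (2013); erratum, 169 (2020).

[Vo] C. Voisin, *Sur la stabilité des sous-variétés lagrangiennes des variétés symplectiques holomorphes*, in Complex Projective Geometry, LMS Lecture Note Ser. 179 (1992).
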